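\documentclass[a4paper,11pt]{article}
\pdfoutput=1
\usepackage{jheppub}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\FT}{\mathcal{F}_T}
\newcommand{\GT}{\mathcal{G}_T}

\title{\boldmath Stability of Sharma-Mittal cosmology: A sharp criterion and an action for any spatial curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{A horizon entropy $S$ that departs from the area law changes the Friedmann equation, but the first law of thermodynamics does not tell us whether a stable theory lies behind the new equation. We show that its dependence on spatial curvature fixes the gradient coefficient of gravitational waves up to a total derivative. This holds for smooth spatially covariant Lagrangians of any derivative order, with minimally coupled matter and with extra scalars and vectors whose background values are determined by the geometry. We deduce a necessary and sufficient condition for tensor stability and an optimal lower bound on the gradient coefficient. Stability for all $w>-1$ is possible exactly when $M(r)=\int_0^r dS/(4\pi r)$ is finite, where $r$ is the horizon radius. For Sharma-Mittal entropy this means $\delta>1/2$, independently of $R$. Whenever $M$ is finite, we construct an action that gives the exact Friedmann equation in open, flat and closed universes. It has two local gravitational degrees of freedom, luminal gravitational waves and ghost-free fluid perturbations, and it attains the bound, with Newton coupling $r/2M$. The criterion also obstructs radiation-driven geometric inflation throughout the class. General relativity is recovered for $R=\delta=1$.}

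\makeatletter
\gdef\@fpheader{}
\makeatother
\begin{document}
\maketitle
\flushbottom

\section{Introduction}
Long-range interactions and quantum effects both suggest that the entropy of a horizon need not be proportional to its area $A$. Tsallis and Cirto \cite{TC} proposed a power law on statistical grounds, and Barrow \cite{Barrow} obtained one from a fractal horizon. The Sharma-Mittal (SM) entropy \cite{SM,Jahromi} interpolates between two power laws. In the form used by Naeem and Bibi \cite{NB} it reads
\begin{equation}\label{SM}
 S^{SM}=\frac1R\left[(1+\delta S_T)^{R/\delta}-1\right],\qquad
 S_T=\frac{A_0}{4G}\left(\frac{A}{A_0}\right)^{\delta},
\end{equation}
with $A_0$ a constant. We allow $0<\delta,R<2$, which includes the positive values considered in \cite{NB}.

Following Jacobson \cite{Jacobson}, the first law on the apparent horizon of a Friedmann-Robertson-Walker (FRW) universe turns any entropy into a Friedmann equation \cite{CK,AC,CCH}. The authors of \cite{NB} did this for (\ref{SM}) with arbitrary spatial curvature, keeping two terms of an expansion in $S_T$. Untruncated equations of hypergeometric type are known for closely related entropies \cite{NOP}, also with curvature \cite{curved}; see \cite{review} for a review. These equations describe only the background. To decide whether it is stable one needs a theory away from exact symmetry.

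Several theories have been proposed. Nojiri and Odintsov \cite{NO} reproduced the flat equation in $F(T)$ and $F(Q)$ gravity and discussed gravitational waves. Anand et al.\ \cite{Anand} reconstructed $f(\text{R})$ Lagrangians from the Wald entropy and gave a stability condition for the scalaron, although the Friedmann equation of such a theory is of higher order than the entropic one. Equations of the entropic form arise in cosmological and quasi-topological gravities \cite{geom,MM,BM}, where anisotropic instabilities and ghosts have been reported \cite{PDS,ghosts}. They also arise in regularized Lovelock theories, where Tsujikawa \cite{Tsujikawa} found strong coupling and a tensor instability. Among theories with two degrees of freedom, the cuscuton \cite{cuscuton} and VCDM \cite{VCDM} modify the dependence on the Hubble rate while leaving the curvature term unchanged. The theory of Aoki, Gorji and Mukohyama \cite{AGM} corresponds to one particular entropy, the logarithmically corrected one, and has non-luminal waves.

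Our objective is to decide which entropies admit a stable theory, without choosing a model first. For the class of Lagrangians defined in Section 3 we obtain a necessary and sufficient condition for tensor stability, for every upper limit on the equation of state. For each entropy that passes the test with no upper limit, we then construct a theory with two local degrees of freedom and luminal waves. To our knowledge both results are new. The starting point is that one coefficient in the Lagrangian governs both the curvature term of the background and the gradient energy of a gravitational wave. In Horndeski theory this can be seen in the explicit formulas of \cite{AK}. Integrating a stability inequality along a history is familiar from the no-go theorems for nonsingular cosmologies \cite{LMR,Kobayashi}. We set $k_B=c=\hbar=1$.

Section 2 recalls the exact Friedmann equation. Section 3 derives its consequence for gravitational waves, and Section 4 gives the criterion and the bounds on $\delta$ and $R$. The action is constructed in Section 5, and the last section contains our conclusions.

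\section{Exact Form of the Friedmann Equation with Sharma-Mittal Entropy}
Consider an expanding FRW universe with scale factor $a$, Hubble rate $H>0$ and curvature parameter $k$. We write
\begin{equation}
 \kappa=\frac{k}{a^2},\qquad X=H^2+\kappa,\qquad r=X^{-1/2},\qquad A=4\pi r^2,
\end{equation}
so that $r$ is the radius of the apparent horizon. A prime denotes $d/dr$. Matter, in which we include any vacuum energy, obeys $\dot\rho+3H(\rho+p)=0$, and $w=p/\rho$.

The first law is $dE=T_hdS+WdV$, with $V=4\pi r^3/3$, $E=\rho V$ and $W=(\rho-p)/2$. Here
\begin{equation}
 T_h=-\frac{1}{2\pi r}\left(1-\frac{\dot r}{2Hr}\right),\qquad
 \dot E-W\dot V=-4\pi r^3H(\rho+p)\left(1-\frac{\dot r}{2Hr}\right).
\end{equation}
Cancelling the common factor gives $\dot S=-\frac{8\pi^2}{3}r^4\dot\rho$. Integration yields the known equation
\begin{equation}\label{Fr}
 \rho=\varrho(X),\qquad \varrho_X\equiv\frac{d\varrho}{dX}=\frac{3\mu}{4\pi},\qquad
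 \mu(r)\equiv\frac{S'}{4\pi r}=2\frac{dS}{dA}.
\end{equation}
For a general entropy we assume that $S$ is smooth, with $\mu>0$ and $\varrho>0$, on an interval $r>r_-\ge0$.

For SM entropy $r_-=0$. With $z=\delta S_T\propto r^{2\delta}$ we have $\mu=z(1+z)^{R/\delta-1}/(2\pi r^2)$. Euler's integral for the hypergeometric function then gives
\begin{equation}\label{FrSM}
 \varrho=\frac{3}{2\pi}\int_r^\infty\frac{\mu\,dr}{r^3}
 =\frac{3z^{R/\delta}}{8\pi^2(2-R)r^4}\;
 {}_2F_1\!\left(1-\frac R\delta,\frac{2-R}{\delta};1+\frac{2-R}{\delta};-\frac1z\right).
\end{equation}
We shall need the leading behaviour
\begin{equation}\label{asym}
 \mu\propto r^{2\delta-2},\quad\varrho\propto r^{2\delta-4}\quad(r\to0),\qquad
 \mu\propto r^{2R-2},\quad\varrho\propto r^{2R-4}\quad(r\to\infty).
\end{equation}

We also define
\begin{equation}\label{M}
 M(r)=\int_{r_-}^r\mu\,dr=\int_{r_-}^r\frac{dS}{4\pi r}.
\end{equation}
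This is the heat needed to build up the entropy $S$ at the Schwarzschild temperature $1/4\pi r$. For SM entropy it is finite exactly when $\delta>1/2$, and then
\begin{equation}\label{MSM}
 M=\frac{z}{2\pi(2\delta-1)r}\;{}_2F_1\!\left(1-\frac R\delta,1-\frac1{2\delta};2-\frac1{2\delta};-z\right).
\end{equation}
At $R=\delta=1$ these formulas give $\varrho=3X/8\pi G$ and $M=r/2G$.

\section{Gravitational Waves from the Modified Friedmann Equation}
In this section we find what Eq.~(\ref{Fr}) implies for tensor perturbations. Let $N$, $N^i$ and $\gamma_{ij}$ be the lapse, shift and spatial metric. We denote the spatial covariant derivative by $D_i$, the spatial Ricci tensor by $\cR_{ij}$, and the extrinsic curvature by $K_{ij}=\sigma_{ij}+K\gamma_{ij}/3$ with $\sigma_{ij}$ traceless. We say that an action
\begin{equation}\label{class}
 I=\int dt\,d^3x\,N\sqrt\gamma\,L+I_m
\end{equation}
\emph{realizes} the entropy $S$ if the following conditions hold.
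\begin{itemize}
\item[(A)] $L$ is a smooth spatial scalar built from $\gamma_{ij}$, $K_{ij}$, $\cR_{ij}$, $D_i\ln N$, any number of spatial scalar or vector fields $\psi$, and finitely many of their spatial and normal derivatives. Matter couples minimally to the metric and does not couple to $\psi$.
\item[(B)] On every expanding FRW metric with $r>r_-$, the equations for $\psi$ are solved by vanishing vectors and by scalars $\psi=\Psi(\kappa,H,\dot H,\dots)$, smooth in finitely many arguments. On this solution the lapse equation is Eq.~(\ref{Fr}).
\end{itemize}
Condition (A) covers generally covariant higher-curvature and scalar-vector-tensor theories, as well as theories with a preferred foliation. Condition (B) says that the extra fields bring no integration constants into the background, as Eq.~(\ref{Fr}) itself contains none. In this section we use (B) only for small $\kappa$.

Fix $w_*\in(-1,\infty]$, and call a flat solution \emph{admissible} if $-1<w<w_*$. With $x=\ln a$, Eq.~(\ref{Fr}) gives
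\begin{equation}\label{eps}
 \epsilon\equiv-\frac{\dot H}{H^2}=\frac{d\ln r}{dx}=-\frac{3(1+w)\varrho}{r\varrho'}>0 .
\end{equation}
Every function $r(x)$ for which this $w$ lies in the stated range is a solution. Indeed, a canonical scalar with $\dot\phi^2=\rho+p$ and potential $(\rho-p)/2$ supplies the source, and the equation for $a$ follows from the others by time reparametrization invariance. In particular, the second and higher derivatives of $r(x)$ are unrestricted.

Now put $\gamma_{ij}=a^2(e^h)_{ij}$, with $h_{ij}$ transverse and traceless. By rotational symmetry $h$ does not mix with scalars or vectors. A perfect fluid or a homogeneous scalar does not contribute to its action, because $\det e^h=1$. After integration by parts, each term can be made to carry equally many time derivatives on its two factors of $h$, and
\begin{equation}\label{IT}
 I_T=\frac18\int dt\,d^3x\,a^3\left[\GT\,\dot h_{ij}^2-\frac{\FT}{a^2}(\partial_lh_{ij})^2+\dots\right].
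\end{equation}
The dots stand for terms with more than two derivatives. We call a realization \emph{tensor stable} if $\GT>0$ and $\FT>0$ on all admissible solutions. When the dots vanish, these are the usual conditions against ghosts and gradient instabilities. Otherwise they are conditions on the two-derivative part of the action. By (B), $\FT$ is a function of $H$ and finitely many of its derivatives.

We first relate $\FT$ to spatial curvature. Evaluate $L$ on
\begin{equation}
 N=1,\qquad N^i=0,\qquad\gamma_{ij}=a^2(t)\,\bar\gamma_{ij},
\end{equation}
with an arbitrary time-independent metric $\bar\gamma_{ij}$, homogeneous scalars and vanishing vectors. Then $K_{ij}=H\gamma_{ij}$, and derivatives of $\bar\gamma_{ij}$ enter only through its Ricci tensor and the covariant derivatives of that tensor. The only scalar with two spatial derivatives is $\cR$. Hence
\begin{equation}\label{grad}
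 L=L_0(t)+\tfrac12F(t)\,\cR+(\text{three or more spatial derivatives}),
\end{equation}
where $L_0$ and $F$ are functions of $H$, $\psi$ and their time derivatives. If $\bar\gamma$ has constant curvature, this says that
\begin{equation}\label{Lk}
 L=L_0+3F\kappa+O(\kappa^2).
\end{equation}
If instead $\bar\gamma=e^h$, then $\int\sqrt{\bar\gamma}\,\bar\cR=-\frac14\int(\partial h)^2$ at second order. The Lagrangian of a static $h$ is therefore $-\frac18aF(\partial h)^2+\dots$, with no mass term.

For time-dependent $h$, and before any integration by parts in time, the terms with exactly two spatial derivatives are
\begin{equation}
 -\frac a8\sum_{n,n'\ge0}c_{nn'}\,\partial_l\partial_t^nh_{ij}\,\partial_l\partial_t^{n'}h_{ij},
 \qquad c_{nn'}=c_{n'n},\qquad c_{00}=F,
\end{equation}
with local coefficients $c_{nn'}$. We compare the coefficient of $\partial^2h_{ij}$, with no time derivative on $h$, in the resulting wave equation with that obtained from Eq.~(\ref{IT}). This gives
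\begin{equation}\label{FTF}
 a\FT=aF+\sum_{n\ge1}\left(-\frac{d}{dt}\right)^n(a\,c_{n0}).
\end{equation}
Thus $a\FT$ and $aF$ differ by a total derivative.

Next we use the Friedmann equation. With $x$ as the time coordinate the lapse is $N=1/H$, and the homogeneous gravitational action per unit comoving volume is $I_k[N,\psi]=\int e^{3x}NL\,dx$. We treat $k$ as a continuous parameter and let $\bar I_k[N]=I_k[N,\Psi]$. The lapse equation is $\delta I_k/\delta N=e^{3x}\rho$. Since $\Psi$ solves the equations for $\psi$, condition (B) gives
\begin{equation}\label{red}
 \frac{\delta\bar I_k}{\delta N(x)}=e^{3x}\varrho\!\left(N^{-2}+ke^{-2x}\right).
\end{equation}
For the same reason, the dependence of $\Psi$ on $k$ contributes only boundary terms to $\partial_k\bar I_k$. At $k=0$ we have $N=r$, so Eqs.~(\ref{Lk}) and (\ref{FTF}) give
\begin{equation}
 \partial_k\bar I_k\big|_{k=0}=3\int aF\,dt=3\int e^x\,r\FT\,dx
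\end{equation}
up to boundary terms. Differentiating Eq.~(\ref{red}) with respect to $k$, we obtain
\begin{equation}\label{identity}
 \frac{\delta}{\delta r(x)}\int e^x\,4\pi r\FT\,dx=e^x\mu(r).
\end{equation}
All details of the Lagrangian have dropped out of this identity.

We now solve it, assuming $\FT\ge0$ on admissible solutions. Let $\tilde M$ be any primitive of $\mu$, put $r_n=d^nr/dx^n$, and define
\begin{equation}
 g(r,r_1,\dots,r_n)=4\pi r\FT-\tilde M(r).
\end{equation}
By Eq.~(\ref{identity}), the Euler-Lagrange expression of $e^xg$ vanishes identically. For $n\ge1$, the coefficient of $r_{2n}$ in that expression is $(-1)^ne^x\partial^2g/\partial r_n^2$. Hence $g$ is affine in $r_n$. If $n\ge2$, then $r_n$ takes all real values while $g\ge-\tilde M(r)$, so $g$ does not depend on $r_n$ at all. Repeating the argument, we reach $g=g_0(r)+g_1(r)r_1$. The Euler-Lagrange expression is now $e^x(g_0'-g_1)$, so $g_1=g_0'$. With $m=\tilde M+g_0$ and $r_1=\epsilon r$, we find
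\begin{equation}\label{master}
 4\pi r\FT=m(r)+\epsilon\,r\left[m'(r)-\mu(r)\right].
\end{equation}
Every tensor stable realization therefore has a gradient coefficient of this form, for a single function $m(r)$. Einstein gravity has $m=r/2G$ and $\FT=1/8\pi G$.

\section{Stability Criterion and Bounds on the Sharma-Mittal Parameters}
Let $\nu=1/[3(1+w_*)]$, with $\nu=0$ for $w_*=\infty$. Using Eq.~(\ref{eps}), we rewrite Eq.~(\ref{master}) as
\begin{equation}\label{split}
 4\pi r\FT=\left[1-3\nu(1+w)\right]m+\epsilon\,r\left[\varrho^\nu(\varrho^{-\nu}m)'-\mu\right].
\end{equation}
Suppose that $\FT\ge0$ on admissible solutions. The limit $w\to-1$ at fixed $r$ gives $m\ge0$. The limit $w\to w_*$, taken after division by $\epsilon$, gives $(\varrho^{-\nu}m)'\ge\varrho^{-\nu}\mu$. We integrate this inequality from $s$ to $r$, use $m(s)\ge0$, and let $s\to r_-$. The result is
\begin{equation}\label{mnu}
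 m(r)\ge m_\nu(r)\equiv\varrho^\nu\int_{r_-}^r\varrho^{-\nu}\mu\,dr .
\end{equation}
So the integral must converge at $r_-$, and Eq.~(\ref{split}) gives
\begin{equation}\label{bound}
 \FT\ge\left(1-\frac{1+w}{1+w_*}\right)\frac{m_\nu(r)}{4\pi r}.
\end{equation}

Conversely, suppose that the integral converges. Let $\ell(\theta,q)$ solve
\begin{equation}\label{ell}
 \ell-\theta\,\ell_\theta=\varrho(\theta^2+q),\qquad\theta>0,
\end{equation}
where subscripts denote partial derivatives. One solution is $\ell=\theta\int_\theta^{\theta_0(q)}\varrho(u^2+q)u^{-2}du$, for any smooth $\theta_0>0$ with $\theta_0^2+q$ in the domain of $\varrho$. Consider
\begin{equation}\label{simple}
 L=\ell(\theta,q)+\frac{\sigma_{ij}\sigma^{ij}}{16\pi G}+\beta(r)\,\sigma^{ij}\cR_{ij},\qquad
 \theta=\frac K3,\quad q=\frac{\cR}{6},\quad r=(\theta^2+q)^{-1/2}.
\end{equation}
On FRW metrics $\sigma_{ij}=0$, and the lapse equation is $\ell-\theta\ell_\theta=\rho$. This Lagrangian therefore realizes $S$.

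For a tensor perturbation of a flat solution, $K=3H$ exactly and $\cR$ is of second order. At first order $\sigma^i{}_j=\dot h_{ij}/2$ and $\cR^i{}_j=-\partial^2h_{ij}/2a^2$. We obtain Eq.~(\ref{IT}) without further terms, and with
\begin{equation}
 \GT=\frac1{8\pi G},\qquad \FT=\frac13\ell_q(H,0)+\frac1a\frac{d(a\beta)}{dt}.
\end{equation}
The $q$ derivative of Eq.~(\ref{ell}) shows that $\tilde M=\frac{4\pi}{3}r\,\ell_q(1/r,0)$ is a primitive of $\mu$. Thus Eq.~(\ref{master}) holds with $m=\tilde M+4\pi\beta$. Choosing $\beta=(m_\nu-\tilde M)/4\pi$ makes the last bracket of Eq.~(\ref{split}) vanish. Then (\ref{bound}) is an equality, and $\FT>0$. We have proved the following criterion.

\begin{quote}
\emph{An entropy $S$ has a realization that is tensor stable for $-1<w<w_*$ if and only if}
\begin{equation}\label{crit}
 \int_{r_-}^{r}\varrho^{-1/[3(1+w_*)]}\,\frac{dS}{r}<\infty .
\end{equation}
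\emph{Every such realization obeys the bound (\ref{bound}), and the bound is attained. For $w_*=\infty$ the condition is $M<\infty$ and the bound is $\FT\ge M/4\pi r$.}
\end{quote}

For SM entropy, Eq.~(\ref{asym}) shows that the integral converges exactly when $\nu(4-2\delta)+2\delta>1$. This always holds for $w_*\le1/3$. For larger $w_*$ it becomes
\begin{equation}\label{threshold}
 \delta>\frac{3w_*-1}{6w_*+4},
\end{equation}
with no condition on $R$.

The criterion also applies to other Friedmann equations of the form (\ref{Fr}). Take $w_*=1/3$ and suppose that $\varrho\to\infty$ as $r\to r_-$. We have $\mu\,dr=-\frac{2\pi}{3}r^3d\varrho$. Parametrizing the integral by the flat radiation solution, on which $\varrho\propto a^{-4}$, turns (\ref{crit}) into
\begin{equation}
 \int_0\frac{da}{a\,\dot a^3}<\infty .
\end{equation}
This fails if $\dot a$ is bounded as $a\to0$, and in particular if radiation accelerates the earliest expansion. Hence \emph{no Friedmann equation that starts with radiation-driven geometric inflation has a realization that is tensor stable for $-1<w<1/3$}. The same is true of the Gauss-Bonnet equation $\varrho\propto X+\alpha X^2$ with $\alpha>0$. A tensor instability of the kind found for particular Horndeski models in \cite{Tsujikawa} therefore occurs on some admissible solution of every realization.

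Two subclasses give stronger conclusions. Suppose first that $\GT$ depends only on $H$ and that the waves are luminal, $\FT=\GT>0$, on admissible solutions. Then Eq.~(\ref{master}) cannot depend on $\epsilon$, so $m'=\mu$. Since $m>0$, the integral $M$ is finite, whatever the value of $w_*$, and
\begin{equation}\label{lum}
 \GT=\FT=\frac{M(r)+M_0}{4\pi r},\qquad M_0\ge0 .
\end{equation}
The entropy fixes the effective Planck mass up to one constant. Section 5 shows that, for $r_-=0$, every value of $M_0$ occurs.

Suppose next that $L$ is a generally covariant function of the metric and the Riemann tensor alone. Near de Sitter space of radius $r$ it is equivalent to a quadratic theory \cite{HOW}. Explicitly, Lorentz invariance and the Gauss-Bonnet identity give
\begin{equation}
 L=\text{const}+\tfrac12c_1\,{}^{(4)}\!R+c_2\left({}^{(4)}\!R-12/r^2\right)^2+c_3\,C_{\alpha\beta\gamma\lambda}C^{\alpha\beta\gamma\lambda},
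\end{equation}
where $C_{\alpha\beta\gamma\lambda}$ is the Weyl tensor. We have dropped topological terms and terms cubic in the departure from the de Sitter curvature. The $c_2$ term would put $\ddot H$ into the linearized lapse equation, so (B) requires $c_2=0$. The Weyl term does not affect FRW metrics, so $3c_1=\varrho_X$. Its contribution to the tensor equation is proportional to $(\partial_\tau^2-\partial^2)^2h_{ij}$, with $\tau$ the conformal time, and so adds nothing to $\FT$. Thus $\FT=c_1=\mu/4\pi$ in de Sitter space. By continuity $m=r\mu$, and a tensor stable theory of this type must have
\begin{equation}\label{cov}
 \FT=\frac{\mu+\epsilon r\mu'}{4\pi}=\frac13\left(\varrho_X+2\dot H\varrho_{XX}\right).
\end{equation}
For $\varrho=3X/(1-l^2X)$, this expression coincides with the coefficient computed directly for a regularized Lovelock theory in Eqs.~(4.17) and (4.18) of \cite{Tsujikawa}.

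For SM entropy, the limit $r\to0$ of Eq.~(\ref{cov}) requires $2-\delta\ge3(1+w_*)(1-\delta)$. The limit $r\to\infty$ gives the same inequality for $R$. For $w_*\ge0$ both exponents must therefore be at least $(1+3w_*)/(2+3w_*)$. Table~\ref{tab} collects the results of this section.

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
 $w_*$ & any realization & luminal, $\GT=\GT(H)$ & $L(g,\text{Riemann})$\\
 & (if and only if) & (if and only if) & (necessary)\\
\hline
 $1/3$ & $\delta>0$ & $\delta>1/2$ & $\delta,R\ge2/3$\\
 $1$ & $\delta>1/5$ & $\delta>1/2$ & $\delta,R\ge4/5$\\
 $\infty$ & $\delta>1/2$ & $\delta>1/2$ & $\delta,R\ge1$\\
\hline
\end{tabular}
\caption{Conditions for SM entropy to have a realization that is tensor stable for $-1<w<w_*$.}\label{tab}
\end{table}

\section{Modified Friedmann Equation from an Action with Two Degrees of Freedom}
The Lagrangian (\ref{simple}) shows that the criterion is sharp, but we made no claim about its scalar sector. We now assume $r_-=0$ and $M<\infty$, and construct a theory in which that sector is also under control. From VCDM \cite{VCDM} we borrow the use of a vector multiplier to make an auxiliary field spatially constant. We apply it also to the Planck mass, whose equation then becomes an average over each slice. Vacuum energy sequestering \cite{KPSZ} uses a similar device with spacetime averages.

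For $\theta>0$, $\theta^2+q>0$ and constants $M_0\ge0$, $\theta_0>0$, define
\begin{align}
 \hat\chi(\theta,q)&=\frac{M_0\theta}{4\pi}+\frac\theta6\int_{\theta^2+q}^\infty\frac{\varrho_X\,dX}{(X-q)^{3/2}},\label{chi}\\
 \ell(\theta,q)&=\theta\int_\theta^{\theta_0}\frac{\varrho(u^2)}{u^2}\,du+3\int_0^q\hat\chi(\theta,s)\,ds .
\end{align}
Since $\varrho_XX^{-3/2}dX=-\frac{3}{2\pi}\mu\,dr$, the first integral converges precisely because $M$ is finite. Its $q$ derivatives converge faster, so $\hat\chi$ is smooth. It is also positive, and
\begin{equation}\label{chiprop}
 \hat\chi-\theta\hat\chi_\theta=\tfrac13\varrho_X(\theta^2+q),\qquad
 \hat\chi(1/r,0)=\frac{M(r)+M_0}{4\pi r}.
\end{equation}
The first of these relations shows that $\ell$ satisfies Eq.~(\ref{ell}). We introduce four scalars $\psi^J=(\theta,q,P,\chi)$ and four vectors $\lambda_J^i$, write $\sigma^2=\sigma_{ij}\sigma^{ij}$, and take
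\begin{equation}\label{action}
 L=\ell(\theta,q)+P\,(K-3\theta)+\frac\chi2\left(\cR+\sigma^2-6q\right)+\lambda^i_JD_i\psi^J .
\end{equation}
The slices are taken to be compact and connected, using compact quotients when $k\le0$.

Variation of $\lambda_J^i$ makes each $\psi^J$ a function of time only. The last term then drops out of the metric equations. The equation for $\psi^J$ fixes the divergence of $N\lambda_J^i$, while the divergence-free part drops out of the action. This equation is solvable exactly when its spatial integral vanishes. If $\langle\cdot\rangle$ denotes the average with weight $N\sqrt\gamma$, the four conditions are
\begin{equation}\label{global}
 3P=\ell_\theta,\qquad\chi=\hat\chi(\theta,q),\qquad3\theta=\langle K\rangle,\qquad6q=\langle\cR+\sigma^2\rangle .
\end{equation}
Variation of the lapse gives
\begin{equation}\label{Ham}
 \frac\chi2(\cR-\sigma^2)+U=\rho,\qquad U\equiv\ell-3P\theta-3\chi q=\varrho(\theta^2+q)-3\chi q .
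\end{equation}
Averaging this equation, we find for every solution, with no symmetry assumed,
\begin{equation}\label{avg}
 \varrho(\theta^2+q)=\langle\rho\rangle+\chi\langle\sigma^2\rangle .
\end{equation}
This is an analogue of Buchert's averaged constraint \cite{Buchert}. On an FRW metric $\theta=H$, $q=\kappa$ and $\sigma_{ij}=0$, and it reduces to Eq.~(\ref{Fr}) for every $k$. The action thus realizes $S$.

We now count the local degrees of freedom. The $\psi^J(t)$ are finitely many variables and do not affect the count per point. The momentum conjugate to $\gamma_{ij}$ is $\pi^{ij}=\frac12\sqrt\gamma(\chi\sigma^{ij}+P\gamma^{ij})$, with traceless part $\tilde\pi^{ij}$. The Hamiltonian is $\int(N\mathcal C+N^i\mathcal C_i+\frac13NK\,\Theta)$, where $\mathcal C_i$ generates spatial diffeomorphisms, $NK$ acts as a multiplier, and
\begin{equation}
 \mathcal C=\frac{2\tilde\pi^{ij}\tilde\pi_{ij}}{\chi\sqrt\gamma}+\sqrt\gamma\left(\rho-\frac\chi2\cR-U\right),\qquad
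 \Theta=2\gamma_{ij}\pi^{ij}-3P\sqrt\gamma .
\end{equation}
The constraint $\int\omega\Theta$ changes $\gamma_{ij}$ by $2\omega\gamma_{ij}$ at fixed $\tilde\pi^i{}_j$. It changes $\sqrt\gamma\,\cR$ by $\sqrt\gamma(\cR\omega-4D^2\omega)$, and $\sqrt\gamma\,\rho$ by $-3\sqrt\gamma\,p\,\omega$, where $3p$ is the trace of the matter stress. On the constraint surface we therefore have
\begin{equation}
 \Big\{\mathcal C,\int\omega\Theta\Big\}=-\sqrt\gamma\,\cD\omega,\qquad
 \cD=-2\chi D^2+\rho+3p+2U+2\chi\sigma^2 .
\end{equation}
The bracket of $\Theta$ with itself vanishes. The bracket of $\mathcal C$ with itself is that of general relativity plus a term proportional to $D_l(\gamma_{ij}\pi^{ij}/\sqrt\gamma)$, so it vanishes on the constraints. Preserving $\Theta$ and $\mathcal C$ in time, and using Eq.~(\ref{global}), gives
\begin{equation}\label{ellip}
 \cD N=3\dot P,\qquad \cD\left[N(K-3\theta)\right]=-\tfrac32\dot\chi\left(\cR+\sigma^2-6q\right).
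\end{equation}
Because $\chi>0$, the operator $\cD$ is elliptic and has at most a finite-dimensional kernel. Apart from finitely many modes, Eq.~(\ref{ellip}) thus fixes the multipliers, and $(\mathcal C,\Theta)$ is a second-class pair. Together with the three first-class constraints $\mathcal C_i$, this leaves $(12-6-2)/2=2$ gravitational degrees of freedom per point. The count holds at the nonlinear level, on FRW backgrounds and away from them.

We turn to perturbations of an FRW solution with any $k$. Inhomogeneous modes do not perturb the $\psi^J$. After integrating the term $PK$ by parts, we may therefore use
\begin{equation}\label{Ieff}
 I=\int dt\,d^3x\,\sqrt\gamma\left\{N\left[\frac\chi2(\cR+\sigma^2)+U\right]-\dot P\right\}+I_m,
\end{equation}
with the background values
\begin{equation}
 U=\rho-3\chi\kappa,\qquad\dot P=\Sigma-2\chi\kappa,\qquad\Sigma\equiv\rho+p,
\end{equation}
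which follow from Eqs.~(\ref{Ham}) and (\ref{ellip}). Tensor perturbations, parametrized so that $\sqrt\gamma$ is unchanged, enter only through $\cR+\sigma^2$, exactly as in Einstein gravity. Hence
\begin{equation}\label{tensor}
 I_T=\frac18\int dt\,d^3x\,\sqrt\gamma\,\chi\left[\dot h^i{}_j\dot h^j{}_i-D_lh^i{}_jD^lh^j{}_i-2\kappa\,h^i{}_jh^j{}_i\right].
\end{equation}
The waves are luminal and have positive kinetic energy, and there are no higher-derivative terms. Vector perturbations can be gauged into the shift, which has no time derivative, so they do not propagate.

For the scalar sector we take an irrotational fluid with Lagrangian $p(\xi)$, where $\xi=\sqrt{-(\partial\phi)^2}$. Its number density is $n=dp/d\xi$, its enthalpy density is $\Sigma=n\xi>0$, and its squared sound speed is $c_s^2=n/(\xi\,dn/d\xi)>0$. We fix the spatial gauge by
\begin{equation}
 N=1+\alpha,\qquad N_i=D_ib,\qquad\gamma_{ij}=a^2e^{2\zeta}\bar\gamma_{ij},\qquad\phi=\phi_0(t)+\phi_1,
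\end{equation}
and write $v=\phi_1/\xi$ and $u=\dot\phi_1/\xi$. Consider a mode with $-D^2=y>0$, and let $\hat y=y-3\kappa$. We have $\hat y>0$ except for the dipole of the three-sphere, which is pure gauge. The expansion uses
\begin{equation}
 \cR=e^{-2\zeta}\left[6\kappa-4D^2\zeta-2(D\zeta)^2\right],\qquad\sigma^2\simeq\tfrac23y\hat y\,b^2,
\end{equation}
where $D$ now refers to the background and $\simeq$ holds under the spatial integral. The relative change of $\xi$ is $u-\alpha$ at first order and $-\alpha(u-\alpha)-ybv-yv^2/2$ at second order. Inserting these in Eq.~(\ref{Ieff}) gives
\begin{equation}\label{L2}
 \frac{L_2}{a^3}=\chi\hat y(\zeta^2+2\alpha\zeta)+\frac\chi3y\hat y\,b^2
 +\Sigma\left[3\zeta u+\frac{(u-\alpha)^2}{2c_s^2}-ybv-\frac y2v^2\right].
\end{equation}

Let $\eta=3\Sigma/(2\chi\hat y)>0$. The equation for $b$ gives $b=\eta v$. We replace $(u-\alpha)^2/2c_s^2$ by the equivalent expression $\Delta(u-\alpha)-c_s^2\Delta^2/2$, in which the auxiliary variable $\Delta$ is the density perturbation divided by $\Sigma$. Then $\alpha$ imposes $3\zeta=\eta\Delta$. In terms of $Q=\Delta+3\zeta=(1+\eta)\Delta$, we find
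\begin{equation}
 L_2=a^3\Sigma\left[Qu-\frac{y(1+\eta)}{2}v^2-\frac{c_s^2-\eta/3}{2(1+\eta)^2}Q^2\right].
\end{equation}
Since $a^3n$ is constant, the first term equals $-a^3\Sigma v\dot Q$ up to a total derivative. Eliminating $v$, we obtain
\begin{equation}\label{scalar}
 L_2=\frac{a^3\Sigma}{2y(1+\eta)}\left[\dot Q^2-\frac{y\,(c_s^2-\eta/3)}{1+\eta}\,Q^2\right].
\end{equation}
The only scalar mode is the sound wave of the fluid. Its kinetic term is positive at all wavelengths, and at short wavelengths it travels with speed $c_s$. The term $\eta/3$ describes the ordinary Jeans instability.

For $R=\delta=1$ and $M_0=0$ we have $\chi=1/8\pi G$. Wherever $\cD$ is invertible, Eq.~(\ref{ellip}) then gives $K=3\theta$, and the equations are those of general relativity in constant mean curvature slicing. For a general entropy, this section and the previous one establish the following.

\begin{quote}
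\emph{Let $S$ be defined for all positive areas. If $M$ diverges, no realization is tensor stable for all $w>-1$. If $M$ is finite, the Lagrangian (\ref{action}) realizes $S$ and has two local gravitational degrees of freedom. On every expanding FRW solution with $X>0$, sourced by a fluid with $\rho+p>0$ and $c_s^2>0$, its gravitational waves are luminal and its perturbations have no ghost or gradient instability. For $M_0=0$ it attains the bound $\FT=M/4\pi r$. SM entropy has finite $M$ exactly when $\delta>1/2$.}
\end{quote}

Two observables follow for a flat universe. For dust at short wavelengths, Eq.~(\ref{scalar}) becomes $\ddot\Delta+2H\dot\Delta=4\pi G_N\rho\Delta$ with $G_N=1/8\pi\chi$. By Eq.~(\ref{tensor}), a short gravitational wave has amplitude proportional to $1/(a\sqrt\chi)$, which changes its luminosity distance \cite{BDFM}. Thus
\begin{equation}\label{obs}
 G_N=\frac{r}{2\left[M(r)+M_0\right]},\qquad
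 \frac{d_L^{\rm GW}}{d_L^{\rm EM}}=\sqrt{\frac{G_N(\text{emission})}{G_N(\text{today})}},
\end{equation}
with $M$ given by Eq.~(\ref{MSM}) for SM entropy. The background obeys $\dot H=-4\pi G_c(\rho+p)$ with a different coupling, $G_c=1/2\mu$. In the Tsallis case $R=\delta$ with $M_0=0$ we get $G_N=(2\delta-1)G_c$, and the distance ratio is $(H_{\rm em}/H_0)^{\delta-1}$. The attraction between perturbations therefore vanishes as $\delta$ approaches the threshold $1/2$.

\section{Conclusions}
The thermodynamic derivation gives a Friedmann equation in which the expansion rate and the curvature appear only through $H^2+k/a^2$. We have shown that this feature constrains gravitational waves even in a flat universe. It leads to the identity (\ref{identity}), and from there to the necessary and sufficient condition (\ref{crit}) and the optimal bound (\ref{bound}).

For Sharma-Mittal entropy, the values $\delta\le1/5$ admit no realization that is tensor stable for $-1<w<1$. The values $\delta\le1/2$ admit none that is stable for all $w>-1$. For every $\delta>1/2$, the action (\ref{action}) reproduces the untruncated Friedmann equation with any spatial curvature. It has two local gravitational degrees of freedom and luminal waves, and it predicts the growth of structure and the standard siren distance through Eq.~(\ref{obs}).

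These results have definite limits. Conditions (A) and (B) do not cover teleparallel theories, extra tensor fields, nonminimal matter couplings, or Lagrangians that are singular on FRW metrics. The threshold (\ref{threshold}) comes from small horizons. A theory used only above a cutoff radius avoids it, although the bound (\ref{bound}) still holds with $r_-$ equal to that radius. The action (\ref{action}) has a preferred foliation, and its Planck mass depends on spatial averages. We have not studied its nonlinear Cauchy problem, its quantum cutoff or its black holes. These questions, and a comparison of Eq.~(\ref{obs}) with data, including limits on the drift of Newton's constant, remain open.

\section*{Data Availability Statement}
This work is analytical and involves no data or numerical computation.

\end{document}
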